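\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem*{NaC}{Notation and Convention}

\newcommand{\bs}{\boldsymbol}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\bfT}{\mathbf{T}}
\newcommand{\mH}{\mathrm{H}}
\newcommand{\HBM}{\mathrm{H}^{\mathrm{BM}}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\id}{\mathrm{id}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\FS}{FS}
\DeclareMathOperator{\Hom}{Hom}
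\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\vdim}{vdim}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\cl}{cl}

\title[Vanishing cycles and the graph construction]{Virtual classes via vanishing cycles and the graph construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kinjo showed that the virtual fundamental class of a quasi-smooth derived scheme can be read off from the vanishing cycle complex on its $-1$-shifted cotangent space. We give a short proof of this theorem, sign included. It uses neither the specialization functor nor Fourier inversion, and it never computes the Fourier--Sato transform of the vanishing cycle complex. The multiplicities of the intrinsic normal cone come instead from a real one-parameter family of graphs joining the normal cone to the zero section. The argument also applies when the cotangent complex has no global resolution.
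\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{History}

Behrend--Fantechi \cite{BF97} and Li--Tian \cite{LT98} attach to a quasi-smooth derived scheme $\bs{Y}$ a cycle class $[\bs{Y}]^{\vir}$ of the expected dimension, by intersecting a cone with the zero section of a vector bundle. Donaldson--Thomas theory supplies a second object. The cotangent space $\bfT^*[-1]\bs{Y}$ is $-1$-shifted symplectic \cite{PTVV13} and canonically oriented, so by \cite{BBDJS15} it carries a perverse sheaf $\varphi_{\bfT^*[-1]\bs{Y}}$ glued from vanishing cycle complexes.

Globalizing Davison's dimensional reduction theorem \cite[Theorem A.1]{Dav17}, Kinjo \cite{Kin22} found a Thom isomorphism for this perverse sheaf. In \cite{Kin25} he proved that the resulting Euler class is the virtual fundamental class up to an explicit sign. The purpose of this paper is to give a simpler proof of that result.

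\subsection{Results}

Let $\bs{Y}$ be a quasi-smooth derived scheme over $\bC$. Put $d=\vdim\bs{Y}$, $Y=t_0(\bs{Y})$ and $\widetilde{Y}=t_0(\bfT^*[-1]\bs{Y})$, with projection $\pi\colon\widetilde{Y}\to Y$. The dimensional reduction isomorphisms $\gamma$ and $\bar\gamma$, recalled in \S\ref{ssec:dimred}, give a morphism
\[
\bQ_Y[d]\xrightarrow{\gamma^{-1}}\pi_!\varphi_{\bfT^*[-1]\bs{Y}}\to\pi_*\varphi_{\bfT^*[-1]\bs{Y}}\xrightarrow{\bar\gamma}\omega_Y[-d],
\]
that is, a class $e_\varphi(\bfT^*[-1]\bs{Y})\in\HBM_{2d}(Y)$.

\begin{thm}[Kinjo {\cite[Theorem 1.1]{Kin25}}]\label{thm:main}
If $\bL_{\bs{Y}}|_Y$ is quasi-isomorphic to a complex $[E^{-1}\to E^0]$ of vector bundles, then
\[
e_\varphi(\bfT^*[-1]\bs{Y})=(-1)^{d(d-1)/2}\cl_Y([\bs{Y}]^{\vir}),
\]
where $\cl_Y$ is the cycle class map.
\end{thm}

With sheaves on Artin stacks, the same proof removes the hypothesis on $\bL_{\bs{Y}}|_Y$; see Theorem \ref{thm:general}.

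\subsection{Strategy of the proof}

The first step is Kinjo's. After pullback to the bundle $E_1=(E^{-1})^\vee$, the class $e_\varphi$ factors through the Fourier--Sato transform of the vanishing cycle complex. If this transform is supported in the Behrend--Fantechi cone $C\subset E_1$, the class lifts to the top Borel--Moore homology of $C$, where equalities can be tested locally. So one may assume that $\bs{Y}$ is the derived zero locus of a section $s$ of a rank $r$ bundle $V$ on a smooth scheme $U$. The task is to bound the support and to show that the lifted class is $(-1)^r[C]$.

Our treatment of this local problem is different. Let $\bar s$ be the function on $V^\vee$ given by $s$. The definition of vanishing cycles provides two maps
\begin{equation}\label{eq:roof}
\varphi_{\bar s}(\bQ_{V^\vee})\longleftarrow\Gamma_{\{\Re\bar s\le0\}}(\bQ_{V^\vee})\longrightarrow\bQ_{V^\vee}.
\end{equation}
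By inspecting the intersection of two half-spaces, we see that the transforms of all three complexes are supported in
\[
S=C\cup\{\lambda s(x)\mid x\in U,\ \lambda\in\bR_{\ge0}\}\subset V.
\]
The three complexes therefore define the same class in $\HBM_*(S)$. For the constant sheaf this class is $(-1)^r[U]$, and moving $\lambda$ from $0$ to $\infty$ shows that $[U]=[C]$ in $\HBM_*(S)$. Finally, $S\setminus C$ is a bundle of closed half-lines, so $\HBM_*(C)\to\HBM_*(S)$ is bijective. This finishes the local computation.

\subsection{Relation to earlier work}

In \cite{Kin25} the local problem is solved in three stages. The transform of the vanishing cycle complex is identified with Verdier's specialization (Theorem 4.1 there). This identification is matched with both dimensional reduction maps, which requires following signs through Fourier inversion (Propositions 2.2, 2.3 and 4.5). Then the specialization functor is compared with the specialization of cycles (Theorem 3.3). The diagram \eqref{eq:roof} and the set $S$ replace all three stages. The only statement we take from \cite{Kin25} is the definition of $e_\varphi$ with its normalization.

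Schefers \cite{Sch22} gave another proof of the first stage and identified $\varphi_{\bfT^*[-1]\bs{Y}}$ with a derived microlocalization. Khan--Kinjo \cite{KK} announced a theory of microlocalization for derived stacks, and Khan--Kinjo--Park--Safronov \cite{KKPS1,KKPS2} generalized dimensional reduction by means of perverse pullbacks. None of these theories is needed here. Kinjo \cite{Kin25} expected derived microlocalization to remove the global resolution hypothesis, and we claim no priority for the statement of Theorem \ref{thm:general}.

The set $S$ comes from MacPherson's graph construction \cite[Remark 5.1.1]{Ful84}. Its version with a real parameter was used by Siebert \cite[\S3]{Sie99} to compare algebraic and symplectic virtual classes. Refining a class by factoring it through a complex with small support is also how characteristic cycles are defined in \cite[Chapter IX]{KS90}.

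\subsection{Structure of the paper}

Section \ref{sec:prelim} defines localized classes. Section \ref{sec:local} carries out the local computation. Section \ref{sec:main} deduces Theorem \ref{thm:main}, and Section \ref{sec:general} treats the case without a global resolution.

\begin{NaC}\leavevmode
\begin{itemize}
\item Schemes are separated and of finite type over $\bC$. Sheaves are sheaves of $\bQ$-vector spaces in the analytic topology, complexes are bounded, and functors are derived.
\item For a closed subset $i\colon Z\hookrightarrow X$ we put $F_Z=i_*i^*F$ and $\Gamma_ZF=i_*i^!F$. A complex on $Z$ is identified with its extension by zero. For a vector bundle $V$ on $X$ we put $V_Z=V|_Z$.
\item The dualizing complex is $\omega_X$, and $\HBM_k(Z)=\Hom(\bQ_X,\Gamma_Z\omega_X[-k])$. Complex manifolds and vector bundles have their complex orientations. The fundamental cycle of a scheme $C$ and its homology class are both written $[C]$.
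\item We put $\epsilon_m=(-1)^{m(m-1)/2}$. Numbered references to \cite{Kin25} follow the arXiv version.
\end{itemize}
\end{NaC}

\section{Preliminaries on conic complexes}\label{sec:prelim}

\subsection{The Fourier--Sato transform}

Let $\rho\colon V\to X$ be a vector bundle of rank $r$ on a scheme. Let $\pi\colon V^\vee\to X$ be its dual, with zero section $0\colon X\to V^\vee$. Put $W=V^\vee\times_XV$, with projections $p\colon W\to V^\vee$ and $q\colon W\to V$. For a complex $P$ on $V^\vee$ define
\begin{equation}\label{eq:FS}
\FS(P)=q_*\Gamma_B\,p^*P,\qquad B=\{(\xi,w)\in W\mid\Re\xi(w)\ge0\}.
\end{equation}
The locus $\{\xi=0\}$ lies in $B$, and $q$ maps it isomorphically onto $V$. So for complexes $F$ on $X$ there is a natural isomorphism
\begin{equation}\label{eq:zero}
\FS(0_*F)\cong\rho^*F.
\end{equation}

A complex $P$ is \emph{conic} if its cohomology sheaves are locally constant on the orbits of the scaling action of $\bR_{>0}$. In that case $\FS(P)$ is its Fourier--Sato transform \cite[Theorem 3.7.7]{KS90}. We use two textbook facts about a conic complex $P$.

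\begin{itemize}
\item[(F1)] \cite[Proposition 3.7.5]{KS90} The natural maps $0^!P\to\pi_!P$ and $\pi_*P\to0^*P$ are isomorphisms. By adjunction, $\pi_!$ and $\pi_*$ therefore induce bijections
\[
\Hom(0_*F,P)\cong\Hom(F,\pi_!P),\qquad\Hom(P,0_*F)\cong\Hom(\pi_*P,F).
\]
\item[(F2)] \cite[Proposition 3.7.13]{KS90} For closed $Z\subset X$, the complexes $\FS(P)|_{V_Z}$ and $\FS(P|_{V_Z^\vee})$ are isomorphic.
\end{itemize}
Fact (F2) will only serve to bound a support, so the choice of isomorphism plays no role.

\subsection{Localized classes}\label{ssec:class}

Fix an integer $d$ and put $n=d+r$.

\begin{dfn}
A \emph{framed complex over $X$} is a conic complex $P$ on $V^\vee$ with morphisms
\[
0_*\bQ_X\xrightarrow{a_P}P\xrightarrow{b_P}0_*\omega_X[-2d].
\]
Their composite is a class $e(P)\in\HBM_{2d}(X)$. A \emph{morphism} of framed complexes is a map $f\colon P\to P'$ with $fa_P=a_{P'}$ and $b_{P'}f=b_P$.
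\end{dfn}

By (F1), to frame $P$ is to prescribe the maps $\pi_!a_P$ and $\pi_*b_P$. Since $\pi_!\to\pi_*$ is a natural transformation, $e(P)$ is the composite
\begin{equation}\label{eq:euler}
\bQ_X\xrightarrow{\pi_!a_P}\pi_!P\to\pi_*P\xrightarrow{\pi_*b_P}\omega_X[-2d].
\end{equation}

Apply $\FS$ to a framing. By \eqref{eq:zero} and $\rho^*\omega_X\cong\omega_V[-2r]$, we get morphisms
\[
\bQ_V\xrightarrow{\FS(a_P)}\FS(P)\xrightarrow{\FS(b_P)}\omega_V[-2n].
\]
Suppose that $\FS(P)$ is supported in a closed set $S\subset V$. By adjunction, $\FS(b_P)$ has a unique lift $\hat b_P\colon\FS(P)\to\Gamma_S\omega_V[-2n]$. We define the \emph{localized class}
\[
c_S(P)=\hat b_P\circ\FS(a_P)\in\HBM_{2n}(S).
\]
It commutes with restriction to open subschemes of $X$.

\begin{lem}\label{lem:formal}
Let $P$ be a framed complex over $X$ with $\FS(P)$ supported in $S$.
\begin{itemize}
\item[(i)] For closed $S'\supset S$, the class $c_S(P)$ pushes forward to $c_{S'}(P)$. Moreover $c_V(P)=\rho^*e(P)$.
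\item[(ii)] If $f\colon P\to P'$ is a morphism of framed complexes and $\FS(P')$ is also supported in $S$, then $c_S(P)=c_S(P')$.
\item[(iii)] Let $X\subset X'$ be a closed subscheme, and suppose that $V=V'_X$ for a bundle $V'$ on $X'$. Frame $P$ over $X'$ by composing with $\bQ_{X'}\to\bQ_X$ and $\omega_X\to\omega_{X'}$. This changes neither $\FS(P)$ nor $c_S(P)$.
\end{itemize}
\end{lem}

\begin{proof}
Part (i) follows from the uniqueness of lifts and the naturality of \eqref{eq:zero}. In (ii), uniqueness gives $\hat b_P=\hat b_{P'}\circ\FS(f)$, and we compose with $\FS(a_P)$. For (iii), the functors $p^*$, $\Gamma_B$, $q_*$ and the isomorphism \eqref{eq:zero} commute with extension by zero from $X$ to $X'$. Also, pullback to $V'$ turns the two given maps into $\bQ_{V'}\to\bQ_V$ and $\omega_V[-2r]\to\omega_{V'}[-2r]$. These are the maps that identify the two descriptions of $\HBM_{2n}(S)$.
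\end{proof}

\section{Localized class of the vanishing cycle complex}\label{sec:local}

Let $U$ be a smooth scheme of pure dimension $n$, let $s$ be a section of $V=U\times\bC^r$, and put $d=n-r$. Let $Z$ be the zero scheme of $s$ and $C=C_{Z/U}\subset V_Z$ its normal cone. We regard $U$ as the zero section of both $V$ and $V^\vee$. On $V^\vee$ put
\[
\bar s(x,\xi)=\xi(s(x)),\qquad A=\{\Re\bar s\le0\},\qquad N=V_Z^\vee,
\]
and consider the conic complexes
\[
L=\bQ_{V^\vee}[2r],\qquad K=\Gamma_AL,\qquad\Phi=\varphi_{\bar s}(L)\coloneqq K_{\bar s^{-1}(0)}.
\]
Both $U$ and $N$ lie in $\bar s^{-1}(0)\subset A$. Outside $N$ the function $\Re\bar s$ is a submersion, so there $A$ is locally a closed half-space and $K$ vanishes on its boundary. Hence $\Phi=K_N$. We have natural maps
\[
\kappa\colon\Gamma_NL\to K,\qquad\mu\colon K\to L,\qquad\nu\colon K\to\Phi,
\]
and $0^!\mu$ and $0^*\nu$ are isomorphisms. Davison's dimensional reduction maps \cite[Theorem A.1]{Dav17} are
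\begin{align*}
\gamma_s&\colon\pi_!\Phi\xrightarrow{\pi_!(\mu_N)}\pi_!(L_N)\cong\bQ_Z,\\
\delta_s&\colon\omega_Z[-2d]=\Gamma_Z\bQ_U[2r]\cong\pi_*\Gamma_NL\xrightarrow{\pi_*(\nu\kappa)}\pi_*\Phi.
\end{align*}
Here the unnamed isomorphisms are integration along the fibers of $\pi$ and pullback by $\pi$. Both maps are invertible. Indeed, $\pi_!\mu$ and $\pi_*\nu$ are invertible by (F1), and $\pi_*\kappa\colon\Gamma_Z\pi_*K\to\pi_*K$ is invertible because $\pi_*K\cong\pi_*\Phi$ is supported in $Z$.

We frame $\Phi$ over $Z$ by $\pi_!a_\Phi=\gamma_s^{-1}$ and $\pi_*b_\Phi=\delta_s^{-1}$. This section proves the following result.

\begin{thm}\label{thm:local}
The complex $\FS(\Phi)$ is supported in $C$, and $c_C(\Phi)=(-1)^r[C]$.
\end{thm}

\subsection{The real graph construction}

Put
\[
S=C\cup\{(x,\lambda s(x))\mid x\in U,\ \lambda\in\bR_{\ge0}\}\subset V.
\]
Then $U\subset S$ and $S\cap V_Z=C$.

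\begin{lem}\label{lem:graph}
The set $S$ is closed, the map $\HBM_{2n}(C)\to\HBM_{2n}(S)$ is bijective, and $[C]=[U]$ in $\HBM_{2n}(S)$.
\end{lem}

\begin{proof}
Let $M\subset V\times\bP^1$ be the closure of $\{(x,\lambda s(x),\lambda)\mid x\in U,\ \lambda\in\bC\}$. By \cite[Remark 5.1.1]{Ful84}, the projection $h\colon M\to\bP^1$ is flat, with scheme-theoretic fibers $M_0=U$ and $M_\infty=C$. Let $I=[0,\infty]\subset\bP^1$. The projection $h^{-1}(I)\to V$ is proper with image $S$, so $S$ is closed.

For $\lambda\in\bP^1$ let $u_\lambda\in\mH^2_{\{\lambda\}}(\bP^1)$ be the orientation class. Then $h^*u_\lambda\cap[M]=[M_\lambda]$ by \cite[\S19.1]{Ful84}. The classes $u_0$ and $u_\infty$ agree in $\mH^2_I(\bP^1)\cong\mH_0(I)$. Hence $[M_0]=[M_\infty]$ in $\HBM_{2n}(h^{-1}(I))$, and pushing forward gives $[U]=[C]$ in $\HBM_{2n}(S)$.

Finally, $S\setminus C$ is homeomorphic to $(U\setminus Z)\times[0,\infty)$, whose Borel--Moore homology vanishes in all degrees. Bijectivity follows from the long exact sequence of the closed subset $C\subset S$.
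\end{proof}

\begin{lem}\label{lem:support}
The complexes $\FS(K)$, $\FS(L)$ and $\FS(\Phi)$ are supported in $S$, $U$ and $C$ respectively.
\end{lem}

\begin{proof}
Put $D=B\cap p^{-1}(A)$. As $p$ is smooth, $\FS(K)\cong q_*\Gamma_D\bQ_W[2r]$. As $W$ is an oriented manifold, this is a shift of the Verdier dual of $q_!\bQ_D$. So it suffices to show that $q_!\bQ_D$ vanishes on the open set $V\setminus S$. Its stalk at $(x,w)$ is the compactly supported cohomology of
\[
\{\xi\in V_x^\vee\mid\Re\xi(w)\ge0,\ \Re\xi(s(x))\le0\}.
\]
If $(x,w)\notin S$, then $w\notin\bR_{\ge0}\,s(x)$, and in particular $w\neq0$. There are two cases. Either $s(x)\in\bR_{\le0}\,w$, and the displayed set is a closed half-space. Or $s(x)$ and $w$ are linearly independent over $\bR$, and the set is a closed quadrant times a vector space. In both cases it has $[0,\infty)$ as a direct factor, so the stalk is zero.

The claim for $L$ is the case $s=0$ of the claim for $K$. The claim for $\Phi$ follows because $\FS(\Phi)\cong\FS(K)|_{V_Z}$ by (F2), and $S\cap V_Z=C$.
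\end{proof}

\subsection{Comparison with the constant sheaf}

From now on $\Phi$ is framed over $U$ as in Lemma \ref{lem:formal} (iii). Thus $\gamma_s\circ\pi_!a_\Phi$ and $\pi_*b_\Phi\circ\delta_s$ are the natural maps
\begin{equation}\label{eq:natural}
\bQ_U\to\bQ_Z\qquad\text{and}\qquad\Gamma_Z\bQ_U[2r]\to\bQ_U[2r]=\omega_U[-2d].
\end{equation}
The Thom class of $V^\vee$ and restriction to the zero section give maps
\[
a_K\colon0_*\bQ_U\cong\Gamma_UL\to\Gamma_AL=K,\qquad b_L\colon L\to0_*\bQ_U[2r].
\]
Put $a_L=\mu a_K$ and $b_K=b_L\mu$. This frames $K$ and $L$ over $U$, and $\mu$ is a morphism of framed complexes by construction.

\begin{lem}\label{lem:nu}
The map $\nu\colon K\to\Phi$ is a morphism of framed complexes.
\end{lem}

\begin{proof}
The map $\mu_N\nu$ is $\mu$ followed by the restriction $L\to L_N$. Hence $\gamma_s\circ\pi_!(\nu a_K)$ is the composite
\[
\bQ_U\xrightarrow{\pi_!a_L}\pi_!L\cong\bQ_U\to\bQ_Z.
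\]
The Thom class has fiber integral $1$, so this is the first map in \eqref{eq:natural}. By (F1), $\nu a_K=a_\Phi$.

Since $0^*\nu$ is invertible, $b_K=b'\nu$ for some $b'\colon\Phi\to0_*\bQ_U[2r]$. Then $\pi_*b'\circ\delta_s$ is the composite
\[
\Gamma_Z\bQ_U[2r]\cong\pi_*\Gamma_NL\xrightarrow{\pi_*(\mu\kappa)}\pi_*L\xrightarrow{\pi_*b_L}\bQ_U[2r].
\]
The map $\pi_*b_L$ is inverse to the pullback $\bQ_U[2r]\to\pi_*L$, so this is the second map in \eqref{eq:natural}. By (F1), $b'=b_\Phi$.
\end{proof}

\begin{lem}\label{lem:constant}
We have $c_U(L)=(-1)^r[U]$.
\end{lem}

\begin{proof}
Let $\tau\in\mH^{2r}_{\{\xi=0\}}(W)$ be the Thom class of the vector bundle $q\colon W\to V$. The map $\FS(a_L)$ is the image of $\tau$ in $\mH^{2r}_B(W)=\Hom(\bQ_V,\FS(L))$. The map $\FS(b_L)$ is the shift by $2r$ of
\[
q_*\Gamma_B\bQ_W\to q_*\bQ_W\to\bQ_V,
\]
where the second arrow is pullback along the zero section of $q$. Pullback along any other continuous section gives the same arrow, because each is left inverse to the isomorphism $\bQ_V\to q_*\bQ_W$. We use the section $\sigma$ given by $\xi=-\bar w$ in the standard coordinates.

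On this section $\xi(w)=-|w|^2$, so $\sigma^{-1}(B)=\sigma^{-1}(\{\xi=0\})=U$. Therefore $\sigma^*\colon q_*\Gamma_B\bQ_W[2r]\to\Gamma_U\bQ_V[2r]$ lifts $\FS(b_L)$, and
\[
c_U(L)=\sigma^*\tau\in\mH^{2r}_U(V)=\HBM_{2n}(U).
\]
The real linear map $w\mapsto-\bar w$ of $\bC^r$ has determinant $(-1)^r$. So $\sigma^*\tau$ is $(-1)^r$ times the Thom class of $V$, which corresponds to $[U]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
The support statement is part of Lemma \ref{lem:support}, which also shows that all three transforms are supported in $S$. Apply Lemma \ref{lem:formal} (ii) to $\nu$ and $\mu$, and then use Lemmas \ref{lem:constant} and \ref{lem:graph}. This gives
\[
c_S(\Phi)=c_S(K)=c_S(L)=(-1)^r[U]=(-1)^r[C]\quad\text{in }\HBM_{2n}(S).
\]
The left-hand side is the image of $c_C(\Phi)$, and $\HBM_{2n}(C)\to\HBM_{2n}(S)$ is injective.
\end{proof}

\section{Comparison with the virtual fundamental class}\label{sec:main}

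Let $\bs{Y}$ be a quasi-smooth derived scheme. We may assume that $Y$ is connected, so that $d=\vdim\bs{Y}$ is constant. We first recall how the two sides of Theorem \ref{thm:main} are defined.

\subsection{Virtual fundamental classes}

A \emph{chart} is a pair $(U,s)$ as in Section \ref{sec:local}, with $U$ affine and admitting global \'etale coordinates, together with an open immersion of the derived zero locus of $s$ into $\bs{Y}$. Each $y\in Y$ lies in a chart with $ds|_y=0$ \cite[Theorem 4.1]{BBJ19}. A chart gives a resolution
\[
F_s^\bullet=[V_Z^\vee\xrightarrow{(ds)^\vee}\Omega_U|_Z]\simeq\bL_{\bs{Y}}|_Z.
\]
Over $Z$, the stack $\fE=t_0(\bfT[1]\bs{Y})$ is $[V_Z/T_U|_Z]$, and the intrinsic normal cone $\fC_Y\subset\fE$ is $[C_{Z/U}/T_U|_Z]$.

Let $E^\bullet=[E^{-1}\to E^0]$ be a global resolution of $\bL_{\bs{Y}}|_Y$, and write $\rho\colon E_1=(E^{-1})^\vee\to Y$. The preimage of $\fC_Y$ under $E_1\to\fE$ is a cone $C_{E^\bullet}\subset E_1$ of pure dimension $\rank E^0$. The class $[\bs{Y}]^{\vir}\in A_d(Y)$ is defined by $\rho^*[\bs{Y}]^{\vir}=[C_{E^\bullet}]$; see \cite[\S5]{BF97}. Pullback along a vector bundle commutes with cycle classes and is bijective on Borel--Moore homology. So $\cl_Y([\bs{Y}]^{\vir})$ is the unique class with
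\begin{equation}\label{eq:vir}
\rho^*\cl_Y([\bs{Y}]^{\vir})=[C_{E^\bullet}]\quad\text{in }\HBM_*(E_1).
\end{equation}

\subsection{The dimensional reduction isomorphisms}\label{ssec:dimred}

A resolution $E^\bullet$ embeds $\widetilde{Y}$ in $E^{-1}$ as the kernel of the differential. For $F_s^\bullet$ this is the embedding $\pi^{-1}(Z)=\Crit(\bar s)\subset N$. Put $P=\varphi_{\bfT^*[-1]\bs{Y}}[-d]$. The following statement, shifted by $-d$ from its usual form, specifies the maps used to define $e_\varphi$.

\begin{thm}[{\cite[Lemma 2.19 and Theorem 3.1]{Kin22}}, normalized as in {\cite[\S5.2]{Kin25}}]\label{thm:dimred}
Each chart determines an isomorphism $P|_{\pi^{-1}(Z)}\cong\Phi$ of complexes on $N$. There are isomorphisms
\[
\gamma\colon\pi_!P\to\bQ_Y,\qquad\bar\gamma\colon\pi_*P\to\omega_Y[-2d]
\]
which on each chart become $\gamma_s$ and $\epsilon_{n+r}\,\delta_s^{-1}$ respectively.
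\end{thm}

Here $n+r$ is the dimension of the total space $V^\vee$. Endomorphisms of $\bQ_Y$ and of $\omega_Y$ are locally constant functions, so the local formulas only fix scalars, and they determine $\gamma$ and $\bar\gamma$. We need no other property of $P$.

\subsection{Proof of Theorem \ref{thm:main}}

The following standard observation lets us use Theorem \ref{thm:local} without changing the resolution.

\begin{lem}\label{lem:chart}
Let $E^\bullet$ be a global resolution. Each $y\in Y$ lies in a chart for which there is an isomorphism of complexes $E^\bullet|_Z\cong F_s^\bullet$ compatible with their identifications with $\bL_{\bs{Y}}|_Z$.
\end{lem}

\begin{proof}
Start with a chart such that $ds|_y=0$. Since $Z$ is affine, the isomorphism $F_s^\bullet\simeq E^\bullet|_Z$ in the derived category is represented by a chain map $u$ with a homotopy inverse $v$. The differential of $F_s^\bullet$ vanishes at $y$, so $vu$ is the identity at $y$. After shrinking the chart, $vu$ is invertible and $E^\bullet|_Z=u(F_s^\bullet)\oplus\ker v$. The summand $\ker v$ is an acyclic two-term complex of vector bundles. After shrinking again, it is $[\cO_Z^k\xrightarrow{\id}\cO_Z^k]$. The chart $(U\times\bA^k,s\times\id_{\bA^k})$ has the same derived zero locus, and its resolution is $F_s^\bullet\oplus[\cO_Z^k\xrightarrow{\id}\cO_Z^k]$, as required.
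\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $r=\rank E^{-1}$ and $n=\rank E^0=d+r$, and regard $P$ as a complex on $E^{-1}$. Cover $Y$ by charts as in Lemma \ref{lem:chart}. Over such a chart, $E_1$ is $V_Z$, the cone $C_{E^\bullet}$ is $C_{Z/U}$, and $P$ is $\Phi$. In particular $P$ is conic. Frame it by $\pi_!a_P=\gamma^{-1}$ and $\pi_*b_P=\bar\gamma$. Then $e(P)=e_\varphi(\bfT^*[-1]\bs{Y})$ by \eqref{eq:euler}.

By Theorem \ref{thm:dimred}, this framing restricts on each chart to $(a_\Phi,\epsilon_{n+r}b_\Phi)$. Theorem \ref{thm:local} now shows that $\FS(P)$ is supported in $C_{E^\bullet}$, and that $c_{C_{E^\bullet}}(P)$ restricts on each chart to
\begin{equation}\label{eq:sign}
\epsilon_{n+r}(-1)^r[C_{Z/U}]=\epsilon_d[C_{Z/U}].
\end{equation}
The equality holds because $n+r=d+2r$ and $\epsilon_{m+2}=-\epsilon_m$.

The cone $C_{E^\bullet}$ has pure dimension $n$, so its irreducible components form a basis of $\HBM_{2n}(C_{E^\bullet})$ \cite[Lemma 19.1.1]{Ful84}. A class in this group is therefore determined by its restrictions to an open cover, and $c_{C_{E^\bullet}}(P)=\epsilon_d[C_{E^\bullet}]$. By Lemma \ref{lem:formal} (i), $\rho^*e(P)=\epsilon_d[C_{E^\bullet}]$ in $\HBM_{2n}(E_1)$. Comparison with \eqref{eq:vir} proves the theorem.
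\end{proof}

\section{The case without a global resolution}\label{sec:general}

In this section only, we use sheaves on Artin stacks. The derived $\infty$-category of a stack is the limit, under $*$-pullback, of those of the schemes smooth over it; see for instance \cite[\S1.1]{KK}. Operations that commute with smooth pullback thus extend to stacks.

Let $\bs{Y}$ be any quasi-smooth derived scheme of virtual dimension $d$. The projection $\rho\colon\fE\to Y$ is smooth of relative dimension $-d$, so $\rho^*\omega_Y[-2d]\cong\omega_{\fE}$. Over a chart, the atlas $t\colon V_Z\to\fE|_Z$ and the composite $\rho t$ are both bundles of affine spaces. Hence $\id\to\rho_*\rho^*$ is an isomorphism, and $\rho^*\colon\HBM_{2d}(Y)\to\HBM_0(\fE)$ is bijective. The virtual fundamental class in Borel--Moore homology is $[\bs{Y}]^{\vir}_{\mathrm{BM}}=(\rho^*)^{-1}[\fC_Y]$. By \eqref{eq:vir}, it equals $\cl_Y([\bs{Y}]^{\vir})$ when a global resolution exists.

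\begin{thm}\label{thm:general}
For every quasi-smooth derived scheme $\bs{Y}$ of virtual dimension $d$,
\[
e_\varphi(\bfT^*[-1]\bs{Y})=(-1)^{d(d-1)/2}[\bs{Y}]^{\vir}_{\mathrm{BM}}.
\]
\end{thm}

\begin{proof}
The duality between $\bL_{\bs{Y}}[-1]$ and $\bL_{\bs{Y}}^\vee[1]$ defines the function $\xi(w)$ on $\widetilde{Y}\times_Y\fE$. The projection of this stack to $\fE$ is affine, and the operations in \eqref{eq:FS} commute with smooth base change over $\fE$. So \eqref{eq:FS} defines a functor $\FS$ from complexes on $\widetilde{Y}$ to complexes on $\fE$, and it satisfies \eqref{eq:zero}. On a chart, $t^*\FS$ is the functor of Section \ref{sec:prelim}, applied to the extension by zero from $\Crit(\bar s)$ to $N$.

The invertibility of the maps in (F1) is local on $Y$, so it holds for the complex $P$ on $\widetilde{Y}$. As in \S\ref{ssec:class}, the maps $\gamma^{-1}$ and $\bar\gamma$ then give morphisms
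\[
\bQ_{\fE}\to\FS(P)\to\omega_{\fE}
\]
with composite $\rho^*e_\varphi(\bfT^*[-1]\bs{Y})$. By Theorems \ref{thm:local} and \ref{thm:dimred}, $\FS(P)$ is supported in $\fC_Y$. The composite therefore lifts to a localized class $c\in\mH^0(\fC_Y,\omega_{\fC_Y})$, and $t^*c=\epsilon_d[C_{Z/U}]$ on each chart, as in \eqref{eq:sign}.

The complex $t^*\omega_{\fC_Y}\cong\omega_{C_{Z/U}}[-2n]$ has no cohomology in negative degrees. So $c$ is a section of the sheaf $\mathcal{H}^0(\omega_{\fC_Y})$, and it is determined by its pullbacks to a smooth cover. Hence $c=\epsilon_d[\fC_Y]$, which proves the theorem.
\end{proof}

\end{document}
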